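\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nobreak\smallskip}

\begin{document}

\title[Computer-free proofs of Ext vanishing results]
{Computer-free proofs of Ext vanishing results for commutative Artinian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohmler and Marczinzik showed by a computer calculation that
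$\Ext_R^1(D(R),R)$ can vanish for a commutative local finite-dimensional
algebra $R$ that is not Gorenstein. We give a one-page proof, valid over every
field, which uses the affine plane over $\mathbb F_3$ and the Koszul complex in
two variables. We also prove by hand, again over every field, their theorem that
a commutative local self-injective algebra can have a non-projective module $M$
with $\Ext_R^1(M,M)=\Ext_R^2(M,M)=0$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field and write $D=\Hom_K(-,K)$. Two conjectures of Tachikawa
\cite{Ta} concern the vanishing of Ext in all positive degrees over a
finite-dimensional $K$-algebra $R$. According to the first,
$\Ext_R^{>0}(D(R),R)=0$ forces $R$ to be self-injective. According to the
second, $\Ext_R^{>0}(M,M)=0$ forces $M$ to be projective when $R$ is
self-injective. A counterexample to the second conjecture among general
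symmetric algebras has been announced in \cite{O}. This article deals with
commutative algebras and with vanishing in low degrees.

Avramov, Buchweitz and \c{S}ega \cite{ABS} asked a question whose
finite-dimensional case reads as follows:
\begin{question}
Does $\Ext_R^1(D(R),R)=0$ force a commutative local finite-dimensional algebra
$R$ to be Gorenstein?
\end{question}
It does when the maximal ideal has cube zero; see \cite{ABS,HSV}. B\"ohmler and
Marczinzik \cite{BM} showed that the answer is negative in general. Their
example is a $\mathbb Q$-algebra with 18 generators and 144 quadratic relations,
and its properties are established with Magma. Our main purpose is to give a
short proof of their theorem, with no restriction on the field:
\begin{theorem}\label{thm:A}
Over every field $K$, some commutative local finite-dimensional $K$-algebra $R$
satisfies $\Ext_R^1(D(R),R)=0$ and is not Gorenstein.
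\end{theorem}
In Section~2 we realize $R$ and $D(R)$ as the components of degree $0$ and $1$
of a single $\mathbb Z$-graded Gorenstein algebra. Then $D(R)$ is generated by
two variables $s,t$ of that algebra, and the vanishing comes down to the
identity $st=ts$.

The shape of the construction was suggested by the example in \cite{BM}, which
has the same Hilbert function $(1,18,27,2)$ and has $2\times2$ minors among its
relations. We do not claim that the two algebras are isomorphic. The tools are
classical: Macaulay's inverse systems \cite[Section~21.2]{E} and diagonal
subalgebras \cite{CHTV}. Koszul-type relations on a faithful two-generated
module were used by Asashiba and Hoshino \cite{AH}. Building on this, Huneke,
\c{S}ega and Vraciu \cite[Section~2]{HSV} observed that, for two-generated
$D(R)$, the vanishing of $\Ext^1_R(D(R),R)$ makes $\Omega D(R)\otimes_RD(R)$
embed in $R$. We argue in the opposite direction. A related two-generator
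construction in Krull dimension one is due to Christensen, Gerko and Iyengar
\cite{CGI}.

The corresponding problem for the second conjecture was raised by Dao
\cite[Question~9.1.4]{D}:
\begin{question}
Over a commutative local finite-dimensional Gorenstein algebra $R$, does
$\Ext_R^1(M,M)=0$ force a finitely generated module $M$ to be free?
\end{question}
Here too the answer is positive for radical cube zero \cite{HSV}. The next
theorem was obtained in \cite{BM} for $K=\mathbb F_2$, again with Magma:
\begin{theorem}\label{thm:B}
Over every field $K$, some commutative local finite-dimensional Gorenstein
$K$-algebra $R$ has a finitely generated indecomposable non-projective module
$M$ with $\Ext_R^1(M,M)=\Ext_R^2(M,M)=0$.
\end{theorem}
In Section~3 we reduce this to three open conditions on a cubic form, and check
each condition on a form chosen for that purpose alone. As in \cite{BM}, the
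algebra has socle degree three and the module has two generators. The price of a
proof by hand is that our algebra is generic rather than explicit, and far
larger than the $30$-dimensional one in \cite{BM}. Our criterion for the
vanishing is analogous to the colon ideal criterion of Huneke, Iyengar and
Wiegand \cite{HIW}.

The remaining result of \cite{BM} disproves the following conjecture from
\cite{HSV}:
\begin{conjecture}
A commutative Artinian local ring $(R,\mathfrak m)$ has $\mathfrak m^3=0$ as
soon as it admits nonzero finitely generated modules $M,N$ that are killed by
$\mathfrak m^2$ and satisfy $\Tor_{>0}^R(M,N)=0$.
\end{conjecture}
That counterexample is already checked by hand in \cite{BM}. For completeness,
Section~1 contains a condensed verification. The three proofs are independent
of one another and use no result of \cite{BM}. They require only basic
commutative algebra, as in \cite{E}, and the standard duality
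\begin{equation}\label{eq:duality}
 \Ext_R^i(M,N)\cong D\Tor_i^R(M,D(N))
\end{equation}
for finite-dimensional modules.

\section{The conjecture of Huneke, \c{S}ega and Vraciu}

Both the example and the periodic resolution in this section come from
\cite{BM}.
\begin{theorem}
The algebra $R=K[x,y]/(xy,x^2-y^3)$ is Artinian and local, and its maximal ideal
satisfies $\mathfrak m^3\neq0$. The nonzero modules $M=R/(y)$ and $N=R/(x-y)$
are killed by $\mathfrak m^2$, and $\Tor_{>0}^R(M,N)=0$.
\end{theorem}
\begin{proof}
We have $x^3=y^4=0$, so $R$ is Artinian and local. For $\deg x=3$ and
$\deg y=2$, the defining ideal is spanned in degree $6$ by $x^2-y^3$. Hence
$y^3\neq0$. The modules are $M=K[x]/(x^2)$ and $N=K[u]/(u^2)$, where $x$ and $y$
both act on $N$ as $u$. Both are killed by $\mathfrak m^2$.

Over $Q=K[x,y]/(xy)$, the module $Q/(y)$ has the free resolution
$\cdots\to Q\xrightarrow{y}Q\xrightarrow{x}Q\xrightarrow{y}Q$. Since $x^2-y^3$
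is a non-zerodivisor on $Q$ and on $Q/(y)$, reduction modulo this element gives
a free resolution of $M$ over $R$. Its tensor product with $N$ is
$\cdots\to N\xrightarrow{u}N\xrightarrow{u}N$, which has no homology in positive
degrees.
\end{proof}

\section{The question of Avramov, Buchweitz and \c{S}ega}

This section establishes Theorem~\ref{thm:A} in the following form:
\begin{theorem}
For every field $K$ there is a commutative local $K$-algebra $R$ of dimension
$48$ which is not Gorenstein and satisfies $\Ext_R^1(D(R),R)=0$.
\end{theorem}

We begin with the construction. Consider the polynomial ring
\[
 P=K[s,t,z_p\mid p\in\mathbb F_3^2],\qquad
 \deg s=\deg t=(1,0),\qquad \deg z_p=(0,1).
\]
Up to sign there are five vectors in $\mathbb F_3^2$, counting zero. Use them to
label the five monomials of degree four in $s,t$ as $m_v=m_{-v}$. Define a
linear form $\varphi\colon P\to K$ by
\[
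 \varphi(m_{p-q}\,z_pz_qz_r)=1\qquad\text{whenever }p+q+r=0,
\]
and by $\varphi=0$ on all other monomials. The rule is symmetric in $p,q,r$,
since $p+q+r=0$ implies $p-q=q-r=r-p$. Put
\[
 I=\{f\in P\mid\varphi(fP)=0\},\qquad G=P/I,\qquad
 L_d=\bigoplus_jG_{j+d,\,j}.
\]
The ideal $I$ is bihomogeneous, and $L_dL_e\subseteq L_{d+e}$. Our algebra is
$R=L_0$.

\begin{proof}
By the definition of $I$, the form $(f,g)\mapsto\varphi(fg)$ is nondegenerate on
$G$. It identifies $D(G_{i,j})$ with $G_{4-i,\,3-j}$. In particular, $G$ is
finite-dimensional and $D(R)\cong L_1$ as $R$-modules.

\step{Step 1: $G_{i,j}=P_{i,j}$ for $i\leq4$ and $j\leq1$.}

The linear form $f\mapsto\varphi(fz_{p+v}z_{p-v})$ vanishes on $I$. It takes the
value $1$ on $m_vz_p$ and the value $0$ on every other monomial. The $m_vz_p$
form a basis of $P_{4,1}$, so $I_{4,1}=0$. As $I$ is an ideal in a domain, it
also vanishes in all smaller bidegrees.

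It follows that the graded algebra $R$ has the components
\[
 G_{0,0}=K,\qquad G_{1,1}=P_{1,1},\qquad G_{2,2}\cong D(P_{2,1}),\qquad
 G_{3,3}\cong D(P_{1,0}),
\]
of dimensions $1,18,27,2$. Thus $R$ is local of dimension $48$. Its socle
contains the two-dimensional space $G_{3,3}$, so it is not Gorenstein.

\step{Step 2: Koszul relations.}

We claim that for $d=0$ and $d=-1$ the sequence
\begin{equation}\label{eq:koszul}
 L_{d-1}\xrightarrow{\ h\mapsto(th,-sh)\ }L_d\oplus L_d
 \xrightarrow{\ (f,g)\mapsto sf+tg\ }L_{d+1}
\end{equation}
is exact. It is the direct sum of the sequences
\[
 G_{i-1,j}\longrightarrow G_{i,j}^{\oplus2}\longrightarrow G_{i+1,j},
 \qquad 0\leq j\leq3,\quad i=j+d.
\]
If $j\leq1$, then $i+1\leq2$. By Step~1 this sequence is a graded piece of the
Koszul complex of $s,t$ on $P$, and so it is exact. If $j\geq2$, then $i\geq1$,
and the dual sequence is
\[
 G_{3-i,\,3-j}\longrightarrow G_{4-i,\,3-j}^{\oplus2}
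 \longrightarrow G_{5-i,\,3-j}.
\]
Since $5-i\leq4$ and $3-j\leq1$, this is again a graded piece of the self-dual
Koszul complex on $P$. The claim follows.

\step{Step 3: the vanishing of Ext.}

By \eqref{eq:duality} we have to show that $\Tor_1^R(L_1,L_1)=0$. Every monomial
in $L_1$ is divisible by $s$ or $t$, so $L_1=Rs+Rt$. By \eqref{eq:koszul} for
$d=0$, the module $L_{-1}$ maps onto the kernel of the resulting surjection
$R^2\to L_1$. It is therefore enough to show that
\[
 L_{-1}\otimes_RL_1\longrightarrow L_1\oplus L_1,\qquad
 h\otimes w\longmapsto(thw,-shw),
\]
is injective.

Let $\theta=f\otimes s+g\otimes t$ lie in the kernel. Then the element $sf+tg$
of $R$ kills $s$ and $t$. It thus kills the faithful module $L_1\cong D(R)$, and
so $sf+tg=0$. By \eqref{eq:koszul} for $d=-1$, we have $(f,g)=(th,-sh)$ with
$h\in L_{-2}$. Every monomial in $L_{-2}$ is divisible by some $z_p$, so
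$h=\sum_pz_ph_p$ with $h_p\in L_{-1}$. The elements $sz_p$ and $tz_p$ lie in $R$
and may be moved across the tensor sign. Hence
\[
 \theta=th\otimes s-sh\otimes t=\sum_ph_p\otimes(tz_ps-sz_pt)=0.\qedhere
\]
\end{proof}

\section{The question of Dao}

We deduce Theorem~\ref{thm:B} from the following statement:
\begin{theorem}\label{thm:matrix}
For every field $K$ there are a commutative local finite-dimensional Gorenstein
$K$-algebra $R$ and a nonzero $2\times2$ matrix $A$ over its maximal ideal such
that $M=\coker(A\colon R^2\to R^2)$ satisfies $\Ext_R^1(M,M)=\Ext_R^2(M,M)=0$.
\end{theorem}
Such a module $M$ is not free. It therefore has an indecomposable non-projective
summand, and this summand inherits the vanishing.

We first describe a family of algebras. Fix
\[
 q=243,\qquad m=13788,\qquad n=4+4q+m.
\]
These numbers are chosen so that
\begin{equation}\label{eq:numbers}
 q^2=9+16q+4m=4n-7,\qquad n=84+4e
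 \quad\text{with }e=3670\geq\tbinom{85}{2}.
\end{equation}
Let $V$ be the $n$-dimensional vector space whose basis elements, called
\emph{variables}, are $z_1,\ldots,z_m$ and the entries of
\[
 A=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
 \bx_i=\begin{pmatrix}x_{i1}\\x_{i2}\end{pmatrix},\qquad
 \by_i=\begin{pmatrix}y_{i1}&y_{i2}\end{pmatrix}\qquad(1\leq i\leq q).
\]
For a variable $w$, let $w^*$ be the corresponding element of the dual basis of
$V^*$. A symmetric trilinear form $F$ on $V$ defines a commutative graded
algebra
\[
 R=R_0\oplus R_1\oplus R_2\oplus R_3=K\oplus V\oplus V^*\oplus K,
\]
in which $vw=F(v,w,-)$ for $v,w\in V$ and the product $V\times V^*\to R_3$ is
evaluation. This algebra is local with socle $R_3$, and hence Gorenstein. When we
write down a form, a monomial $ww'w''$ stands for the form with value $1$ on the
orderings of $(w,w',w'')$ and value $0$ on all other triples of variables.

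Call $F$ \emph{admissible} if $A\bx_i=0$ and $\by_iA=0$ in $R$ for all $i$. The
admissible forms make up a vector space. For such a form, consider the linear
system
\begin{equation}\label{eq:system}
 \ell_j\bx_i=\by_jr_i\quad\text{in }R_2\qquad(1\leq i,j\leq q)
\end{equation}
in unknown rows $\ell_j$ and columns $r_i$, each with two entries from $V$. Write
$K^2A$ and $AK^2$ for the $K$-spans of the rows and of the columns of $A$. The
system always has the \emph{trivial solutions}, namely those for which there is
a $g\in\Mat_2(K)$ with
\[
 \ell_j\in\by_jg+K^2A\quad\text{and}\quad r_i\in g\bx_i+AK^2
 \qquad\text{for all }i,j.
\]
The three conditions on an admissible form are:
\begin{enumerate}[(a)]
\item the kernel of $A\colon R_1^{\oplus2}\to R_2^{\oplus2}$ has dimension $q$,
so that it is spanned by the $\bx_i$;
\item the $q^2$ matrices $\bx_i\by_j\in\Mat_2(R_2)$ are linearly independent;
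\item every solution of \eqref{eq:system} is trivial.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
We show that the conditions imply the vanishing, and then that they can be met.

\step{Step 1: (a), (b) and (c) imply the vanishing of Ext.}

Consider the graded modules of columns, rows and matrices
\begin{gather*}
 U=\{\xi\in R^2\mid A\xi=0\},\qquad U'=\{\eta\in R^2\mid\eta A=0\},\\
 H=\{\lambda\in\Mat_2(R)\mid A\lambda=0=\lambda A\},
\end{gather*}
and the map $\mu\colon U\otimes_RU'\to H$, $\xi\otimes\eta\mapsto\xi\eta$. Since
$R$ is Gorenstein, $D(M)\cong\Hom_R(M,R)=U'$. Tensoring
$0\to U\to R^2\to R^2\to M\to0$ with $U'$ gives
\[
 \Tor_1^R(M,U')\cong\coker\mu,\qquad\Tor_2^R(M,U')\cong\ker\mu.
\]
By \eqref{eq:duality}, we must prove that $\mu$ is bijective.

We first check that the $\bx_i$ generate $U$. We have $U_0=0$ and
$U_3=R_2\bx_1$, and (a) deals with $U_1$. The space $U_2$ is the orthogonal
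complement of $K^2A$. A row $\ell$ over $V$ is orthogonal to $\sum_iV\bx_i$ only
if $\ell\bx_i=0$ for all $i$. In that case we apply (c) with $\ell_1=\ell$ and
all other unknowns zero, and obtain $g=0$ and $\ell\in K^2A$. Hence
$U_2=\sum_iV\bx_i$. In the same way the $\by_j$ generate $U'$; in degree one we
use that $\eta\mapsto\eta A$ is the transpose of the square matrix in (a). Thus
$T=U\otimes_RU'$ is generated by the elements $\bx_i\otimes\by_j$ of degree two.

\emph{Degrees other than $2$ and $3$.} Here both modules vanish. We have
$H_0=0$. The entries of a matrix in $H_1$ lie in the span of the $x$-variables
and in the span of the $y$-variables, so $H_1=0$. For every variable $w$ and all
$i,j$, one of $w^*\bx_i$ and $w^*\by_j$ is zero, so $T_4=0$. Finally, $T_5=0$
because $R_3\bx_i=0$.

\emph{Degree $2$.} The map $\Mat_2(V^*)\to\Mat_2(K)^{\oplus2}$,
$\lambda\mapsto(A\lambda,\lambda A)$, has transpose $(g,h)\mapsto gA+Ah$. The
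latter vanishes exactly when $g=-h$ is a scalar matrix, so the rank is $7$.
Therefore $\dim H_2=4n-7=q^2$, and $T_2\to H_2$ is bijective by (b).

\emph{Degree $3$.} Since $H_2$ contains $\Mat_2(Kz_1^*)$, we have $H_3=z_1H_2$,
and so $T_3\to H_3$ is surjective. Let $\psi$ be a linear form on $T_3$. Choose
rows $\ell_j$ and columns $r_i$ over $V$ such that
\[
 \psi(\xi\otimes\by_j)=\ell_j\xi\quad(\xi\in U_2),\qquad
 \psi(\bx_i\otimes\eta)=\eta r_i\quad(\eta\in U'_2).
\]
They solve \eqref{eq:system}, because $w\bx_i\otimes\by_j=\bx_i\otimes w\by_j$
for all $w\in V$. By (c) there is a matrix $g$ with
\[
 \psi(w\bx_i\otimes\by_j)=w\,\by_jg\bx_i
 =\tr\bigl(g\,\mu(w\bx_i\otimes\by_j)\bigr).
\]
Thus every linear form on $T_3$ factors through $\mu$, and $T_3\to H_3$ is
injective.

\step{Step 2: an admissible form satisfying (a).}

Take
\begin{align*}
 F={}&a^3+d^3+abc+bcd+\sum_h(a+d)z_h^2\\
 &+\sum_i\bigl(d\,x_{i1}y_{i1}+(a+b)x_{i1}y_{i2}
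   +a\,x_{i2}y_{i1}-(b+c)x_{i2}y_{i2}\bigr).
\end{align*}
The table lists the images under $A$ of the basis vectors $(w,0)$ and $(0,w)$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c}
 w&(aw,\,cw)&(bw,\,dw)\\ \hline
 a&(a^*,\,b^*)&(c^*,\,0)\\
 b&(c^*,\,a^*+d^*)&(0,\,c^*)\\
 c&(b^*,\,0)&(a^*+d^*,\,b^*)\\
 d&(0,\,b^*)&(c^*,\,d^*)\\ \hline
 x_{i1}&(y_{i2}^*,\,0)&(y_{i2}^*,\,y_{i1}^*)\\
 x_{i2}&(y_{i1}^*,\,-y_{i2}^*)&(-y_{i2}^*,\,0)\\ \hline
 y_{i1}&(x_{i2}^*,\,0)&(0,\,x_{i1}^*)\\
 y_{i2}&(x_{i1}^*,\,-x_{i2}^*)&(x_{i1}^*-x_{i2}^*,\,0)\\ \hline
 z_h&(z_h^*,\,0)&(0,\,z_h^*)
\end{array}
\]
One reads off that $A\bx_i=0$ and $\by_iA=0$. Distinct blocks involve disjoint
sets of dual variables, and over any field the four kinds of blocks have ranks
$8,3,4,2$. So the kernel has one dimension for each $i$, as required.

\step{Step 3: an admissible form satisfying (b).}

We read the indices $i,j,k$ modulo $q$, write $E_{uv}$ for the $2\times2$ matrix
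units, and build $F$ from three groups of terms.

By the rank computation in Step~1, the matrices $\lambda$ over the span of
$a^*,b^*,c^*,d^*$ with $A\lambda=0=\lambda A$ form a space of dimension
$16-7=9$. Let $\lambda_1,\ldots,\lambda_9$ be a basis. The first group consists
of the terms
\[
 (\lambda_i)_{uv}(w)\cdot x_{iu}y_{iv}w\qquad
 (1\leq i\leq9,\ u,v\in\{1,2\},\ w\in\{a,b,c,d\}).
\]
It gives $\bx_i\by_i=\lambda_i$ for $1\leq i\leq 9$. No other term will involve
$a,b,c,d$, so the equations $A\lambda_i=0=\lambda_iA$ make $F$ admissible.

For each $k$ there are $16$ triples $(u,v,w)$ with $u,v\in\{1,2\}$ and $w$ an
entry of $\bx_k$ or $\by_k$. Number them by $\tau=1,\ldots,16$. The second group
consists of the terms
\[
 x_{iu}y_{jv}w\qquad\text{with }i=k+16,\quad j=i+\tau.
\]
Such a term contributes $E_{uv}w^*$ to $\bx_i\by_j$. The only other matrix in
(b) that it affects is $\bx_k\by_j$ or $\bx_i\by_k$. There the second index
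minus the first is $16+\tau$ or $-16$, which is not among $0,\ldots,16$ modulo
$q$. So the $16q$ products $\bx_i\by_j$ with $j-i\in\{1,\ldots,16\}$ are exactly
the matrices $E_{uv}w^*$ with $w$ an $x$- or $y$-variable. Together with
$\lambda_1,\ldots,\lambda_9$, this gives $9+16q$ independent products, none of
which involves any $z_h^*$.

By \eqref{eq:numbers}, exactly $4m$ pairs $(i,j)$ remain. Match them bijectively
with the triples $(u,v,z_h)$, and take the terms $x_{iu}y_{jv}z_h$ as the third
group. This leaves the previous $9+16q$ products unchanged. The $z^*$-parts of
the remaining products are the independent matrices $E_{uv}z_h^*$. Hence (b)
holds.

\step{Step 4: an admissible form satisfying (c).}

Let $W\subseteq V$ be spanned by the $84$ entries of $A$ and of $\bx_i,\by_i$ for
$i\leq20$. Let $S$ be the polynomial ring in these variables modulo the entries
of $A\bx_i$ and $\by_iA$ for $i\leq20$. By \eqref{eq:numbers}, we can label the
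other variables as $w_{\rho,t}$ with $0\leq\rho\leq3$ and $1\leq t\leq e$. We do
this so that all $w_{0,t}$ are $z$-variables. Since $\dim S_2\leq e$, there is a
linear embedding $\iota$ of $S_2$ into the span of the $w_{0,t}^*$. Let $F'$ be
the symmetric form with
\[
 F'(f,f',w_{0,t})=\iota(ff')(w_{0,t})\qquad(f,f'\in W)
\]
that vanishes on triples of variables of any other kind. There are $20$ ways to
choose $u\in\{1,2\}$ and an unordered pair $\rho,\sigma\in\{0,1,2,3\}$, with
$\rho=\sigma$ allowed. List them as $(u_i,\{\rho_i,\sigma_i\})$, and put
\[
 F=F'+\sum_{i=1}^{20}\sum_{t=1}^e
 (x_{iu_i}+y_{iu_i})\,w_{\rho_i,t}\,w_{\sigma_i,t}.
\]
The product in $R$ of $f,f'\in W$ is $\iota(ff')$, and $a,b,c,d$ kill all
$w_{\rho,t}$ with $\rho\neq0$. Thus $F$ is admissible.

We first show that the subsystem of \eqref{eq:system} with $i,j\leq20$ has only
trivial solutions. Fix $j\leq20$, and choose $\rho\in\{1,2,3\}$ different from
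$\rho_j$ and $\sigma_j$. Then $w_{\rho,t}\by_j=0$ for all $t$. Given $u$ and
$\sigma$, let $i$ be the index of $(u,\{\rho,\sigma\})$. The column
$w_{\rho,t}\bx_i$ has $w_{\sigma,t}^*$ in position $u$ and zero in the other
position. Multiplying $\ell_j\bx_i=\by_jr_i$ by $w_{\rho,t}$ therefore shows that
$w_{\sigma,t}$ does not occur in the $u$-th entry of $\ell_j$. Hence the
$\ell_j$ have entries in $W$, and by symmetry so do the $r_i$. As $\iota$ is
injective, the subsystem holds in $S$.

Decompose $\ell_j=\ell_j^A+\ell_j^x+\ell_j^y$ and $r_i=r_i^A+r_i^x+r_i^y$
according to the three kinds of variables. The corresponding $\mathbb Z^3$-grading
of $S$ splits the equations into
\[
 \ell_j^A\bx_i=0=\by_jr_i^A,\qquad
 \ell_j^x\bx_i=0=\by_jr_i^y,\qquad
 \ell_j^y\bx_i=\by_jr_i^x.
\]
By the definition of $S$, the first pair says that $\ell_j^A\in K^2A$ and
$r_i^A\in AK^2$. The other equations lie in degrees in which $S$ has no
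relations, so they are identities of polynomials. The second pair gives
$\ell_j^x=0$ and $r_i^y=0$, since a generic $2\times2$ matrix has nonzero
determinant. Comparing coefficients in the last equation gives
$\ell_j^y=\by_jg_j$ and $r_i^x=g_i'\bx_i$, with constant matrices satisfying
$g_j=g_i'$ for all $i,j\leq20$. So the solution of the subsystem is trivial.

Now take a solution of the full system. After subtracting a trivial solution, we
may assume that $\ell_j=0$ and $r_i=0$ for $i,j\leq20$. For arbitrary $j$ we then
have $\ell_j\bx_i=0$ for all $i\leq20$. Taking this row as the first unknown of
the subsystem, and all other unknowns zero, we find that $\ell_j\in K^2A$.
Likewise $r_i\in AK^2$ for all $i$. This proves (c).

\step{Step 5: a form satisfying all three conditions.}

Each of (a), (b) and (c) says that the kernel of a matrix depending linearly on
$F$ equals a fixed subspace, which it contains for every admissible $F$. Each
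condition therefore defines a Zariski open subset of the affine space of
admissible forms. By Steps 2, 3 and 4 these subsets are nonempty, and hence so is
their intersection. The intersection has a point over $K$ if $K$ is infinite,
and over a finite extension $K'$ if $K$ is finite. In the latter case we apply
Step~1 over $K'$ and regard the resulting ring as a finite-dimensional
$K$-algebra.
\end{proof}

\section{Two remarks}

For finite $K$ one can also arrange in Theorem~\ref{thm:B} that the residue
field is $K$ itself, as it is in \cite{BM}. Take $R$ and $M$ over $K'$ as above,
and form the tensor products over $K'$ of all their conjugates under
$\operatorname{Gal}(K'/K)$. The result is a local Gorenstein algebra with residue
field $K'$ and a non-free module, whose first two self-extension groups vanish
by the K\"unneth formula. The Galois group acts semilinearly on both by permuting
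the factors. They therefore descend to an algebra with residue field $K$ and a
module with the same properties, and we pass to an indecomposable
non-projective summand as before.

B\"ohmler and Marczinzik conjecture in \cite[Section~4]{BM} that, for
commutative local algebras, a fixed finite number of vanishing Ext groups
suffices in each of Tachikawa's conjectures. Our examples extend their lower
bounds for these numbers to every field, but do not decide either conjecture.

\section*{Statement on the use of AI}
This article, including its constructions and proofs, was produced by an AI
system. No computer algebra was used, either in the arguments or to check them.

\end{document}
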